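\documentclass[11pt,a4paper]{article}
\usepackage[left=26mm,right=26mm,top=23mm,bottom=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The toughness of edge-transitive and vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chv\'atal \cite{Chvatal} observed that a graph of order $N$ and independence number $\alpha\ge2$ has toughness at most $(N-\alpha)/\alpha$. Li and Zhang \cite{LZ} recently completed the proof that all connected Kneser graphs except the Petersen graph attain this bound. Their argument needs the Hoffman ratio bound to be tight. In this paper, we show that symmetry alone makes Chv\'atal's bound asymptotically exact: every connected noncomplete edge-transitive graph has toughness $(1-o(1))N/\alpha$ as $N/\alpha\to\infty$. The same holds for vertex-transitive graphs of bounded clique number. For an arbitrary connected noncomplete vertex-transitive graph of degree $d$, we prove that the toughness $t$ satisfies $1/t\le 2\alpha/N+26/(d+1)$, where the coefficient $2$ is best possible. Hence the toughness of every such graph is within a constant factor of $N/\alpha$.
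\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G$, we write $\alpha(G)$, $\omega(G)$ and $c(G)$ for its independence number, its clique number and its number of components. The neighbourhood of a vertex $v$ is $N_G(v)$, and $N_G[X]$ consists of $X$ and all neighbours of vertices in $X$. A set $S\subseteq V(G)$ is a \emph{cut} if $c(G-S)\ge2$. Following Chv\'atal \cite{Chvatal}, the \emph{toughness} of a connected noncomplete graph is
\[
 t(G)=\min\left\{\frac{|S|}{c(G-S)}: S\text{ is a cut of }G\right\}.
\]
Toughness is NP-hard to compute \cite{BHS}. For a graph of order $N$, set $\rho=\rho(G)=N/\alpha(G)$. The complement of a maximum independent set is a cut, so
\begin{equation}\label{eq:upper}
 t(G)\le \rho-1 .
\end{equation}

Let $G$ be $d$-regular with adjacency eigenvalues $d=\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_N$, and set $b=-\lambda_N$. The standard lower bounds on $t(G)$ are spectral. Gu \cite{Gu} proved Brouwer's toughness conjecture, and Greaves and Zhu \cite{GZ} proved a stronger conjecture of Haemers. For regular graphs their result is the following.

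\begin{theorem}[\cite{GZ}]\label{thm:haemers}
If $G$ is a connected noncomplete $d$-regular graph, then $t(G)\ge(d-\lambda_2)/b$.
\end{theorem}

The Hoffman ratio bound says that $\rho-1\ge d/b$. When it is tight, eigenvalue arguments can meet \eqref{eq:upper}. Cioab\u{a} and Wong \cite{CW} carried this out for several families of strongly regular graphs. For the Kneser graph $\KG(n,k)$, whose vertices are the $k$-subsets of an $n$-set and whose edges are the disjoint pairs, their work was continued by Park et al.\ \cite{Park} and completed by Li and Zhang \cite{LZ}.

\begin{theorem}[\cite{CW,Park,LZ}]\label{thm:kneser}
Let $k\ge2$, $n\ge2k+1$ and $(n,k)\ne(5,2)$. Then $G=\KG(n,k)$ satisfies $t(G)=\rho-1=\frac{n-k}{k}$.
\end{theorem}

The Hoffman bound is often far from tight, even for very symmetric graphs. For a prime $m$, join two $2m$-subsets of a $4m$-set when they share exactly $m$ points. This graph has the eigenvalue $-d/(4m-2)$, so Theorem \ref{thm:haemers} gives a bound of at most $8m$. On the other hand, $\rho$ is exponential in $m$ by the Frankl--Wilson theorem \cite{FW}. It is natural to ask whether the toughness of a symmetric graph is governed by its eigenvalues or by its independence number.

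In this paper, we show that it is the independence number. Recall that $G$ is \emph{vertex-transitive} or \emph{edge-transitive} if $\Aut(G)$ acts transitively on its vertices or its edges, respectively. Our main result extends Theorem \ref{thm:kneser}, in asymptotic form, to all edge-transitive graphs.

\begin{theorem}\label{thm:edge}
For every $\varepsilon>0$ there is $\rho_0$ such that every connected noncomplete edge-transitive graph $G$ with $\rho\ge\rho_0$ satisfies
\[
 (1-\varepsilon)\rho\le t(G)\le\rho-1 .
\]
\end{theorem}

No assumption is made on the degree or the spectrum. The theorem applies to the generalized Johnson, Hamming, Grassmann and Paley graphs, and it shows that the graph in the example above has exponential toughness. An error term is unavoidable: for odd $n\ge5$, the line graph of $K_n$ has $\rho-1=n-1$, while the neighbourhood of a vertex is a cut with ratio $n-2$.

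Connected vertex-transitive graphs are well known to have toughness at least $1$. We determine their toughness up to a constant factor.

\begin{theorem}\label{thm:vertex}
Let $G$ be a connected noncomplete vertex-transitive graph of degree $d$. Then
\[
 \frac1{t(G)}\le\frac2\rho+\frac{26}{d+1}.
\]
In particular, $\rho/28\le t(G)\le\rho-1$.
\end{theorem}

The coefficient $2$ is best possible. Replace each vertex of $K_{n,n}$ by a clique of order $s$, joining two cliques completely when their vertices are adjacent. The resulting graph has $\rho=2s$, $t(G)\le s$ and $d+1=(n+1)s$, where $n\ge2$ is arbitrary. So Theorem \ref{thm:edge} is false for vertex-transitive graphs. However, this failure requires large cliques.

\begin{theorem}\label{thm:clique}
For every $\varepsilon>0$ and every integer $\omega_0$ there is $\rho_0$ such that every connected noncomplete vertex-transitive graph $G$ with $\omega(G)\le\omega_0$ and $\rho\ge\rho_0$ satisfies $t(G)\ge(1-\varepsilon)\rho$.
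\end{theorem}

Toughness was introduced to study Hamilton cycles, and a well-known conjecture of Lov\'asz asks for a Hamilton path in every connected vertex-transitive graph (see \cite{BDMP,MZ} for recent progress). The recent preprint \cite{ChvatalProof} proves Chv\'atal's toughness conjecture in the following form: every graph of order at least three and toughness at least $10^{29}$ is Hamilton-connected. Together with Theorem \ref{thm:vertex}, this gives the next corollary, in which the degree may be bounded. Nothing else in the paper depends on \cite{ChvatalProof}.

\begin{corollary}
Every connected vertex-transitive graph of order $N$ with $\alpha(G)\le N/(28\cdot10^{29})$ is Hamilton-connected.
\end{corollary}

Two questions remain open. Our proof gives no explicit rate for the error in Theorem \ref{thm:edge}. Also, we do not know the best constant that can replace $28$ in Theorem \ref{thm:vertex}; the $5$-cycle shows that it is at least $5/2$.

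Section 2 collects the known results that we use. Section 3 contains two lemmas on the components of a cut, and Theorem \ref{thm:vertex} is deduced from them in Section 4. Section 5 treats the hardest range, $d=O(\rho)$. There we show that an edge-transitive graph is close to the line graph of a uniform hypergraph with small codegrees. Theorems \ref{thm:edge} and \ref{thm:clique} are proved in Section 6.

\section{Preliminaries}

We identify a component with its vertex set. Every $d$-regular graph satisfies $\rho\le d+1$, by the greedy algorithm. The first lemma is the main tool of \cite{LZ}.

\begin{lemma}[{\cite{GZ}, \cite[Lemma 3.1]{LZ}}]\label{lem:GZ}
Let $S$ be a cut of a connected $d$-regular graph $G$. For a component $C$ of $G-S$, let $a(C)$ be the average degree of the graph $C$. Then
\[
 |S|\ge\sum_C\frac{|C|\,(d-a(C))}{b+a(C)} .
\]
\end{lemma}

\begin{lemma}[{\cite{Watkins}, \cite[Chapter 3]{GR}}]\label{lem:basic}
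\emph{(i)} Every cut of a connected vertex-transitive graph of degree $d$ has at least $2(d+1)/3$ vertices.

\emph{(ii)} If a group of automorphisms of a connected nonbipartite graph is transitive on the edges, then it is transitive on the vertices.
\end{lemma}

The next lemma is a form of Delsarte's clique bound (see \cite{GM}).

\begin{lemma}\label{lem:delsarte}
If $G$ is vertex-transitive and edge-transitive of degree $d\ge1$, then $b\le d/(\omega(G)-1)$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix and $P$ the orthogonal projection onto the eigenspace of $-b$. By symmetry, $P$ has a constant diagonal entry $e>0$ and a constant entry $f$ on the edges. The diagonal of $AP=-bP$ gives $df=-be$. Since $P$ is positive semidefinite, its entries on a maximum clique have nonnegative sum. Hence $e+(\omega(G)-1)f\ge0$, as required.
\end{proof}

We also use the weak regularity lemma of Frieze and Kannan, and Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

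\begin{lemma}[\cite{FK}]\label{lem:FK}
For every $\zeta>0$ there is an integer $m$ such that the vertex set $W$ of any graph has a partition into at most $m$ parts with the following property. Let $\bar A$ be obtained from the adjacency matrix $A$ by replacing the entries on each product of two parts by their mean. Then $\bigl|\sum_{u,v\in R}(A_{uv}-\bar A_{uv})\bigr|\le\zeta|W|^2$ for all $R\subseteq W$.
\end{lemma}

\begin{lemma}[\cite{Kahn}]\label{lem:kahn}
For every $r\ge2$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Suppose that the edges of an $r$-uniform hypergraph have nonnegative weights, with total weight at most $1$ through each vertex and at most $\gamma$ through each pair of vertices. Then there is a matching whose size is at least $1-\varepsilon$ times the sum of all weights.
\end{lemma}

Repeated edges are allowed in Lemma \ref{lem:kahn}, since their weights can be added.

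\section{Lemmas on components of a cut}

In this section, $G$ is a connected vertex-transitive graph and $S$ is a cut. The components of $G-S$ are $C_1,\ldots,C_c$, where $C_1$ is a largest one.

The first lemma handles small components. It follows from the inequality $|N_G[I]|\ge\rho|I|$ for independent sets $I$, which appears in \cite{HZ} and goes back to the no-homomorphism lemma of Albertson and Collins \cite{AC}. We include the short proof.

\begin{lemma}\label{lem:small}
For every family $\mathcal C$ of components of $G-S$,
\[
 |S|\ge\sum_{C\in\mathcal C}\bigl(\rho\,\alpha(C)-|C|\bigr).
\]
\end{lemma}

\begin{proof}
Let $I$ be a union of maximum independent sets of the members of $\mathcal C$. Let $J$ be a maximum independent set of $G$. For each $g\in\Aut(G)$, the set $I\cup(gJ\setminus N_G[I])$ is independent, so $|gJ\cap N_G[I]|\ge|I|$. Averaging over $g$ gives $|N_G[I]|/\rho\ge|I|$. Finally, $N_G[I]\subseteq S\cup\bigcup_{C\in\mathcal C}C$.
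\end{proof}

The second lemma shows that large components are few. Random shortest paths are a standard way to bound the boundary of one set in a transitive graph \cite{BS,CSC}. Here we need a version that treats components of all sizes at once. Let $B_j$ be the number of vertices at distance at most $j$ from a given vertex; thus $B_1=d+1$.

\begin{lemma}\label{lem:large}
Let $j\ge1$ be an integer and let $m>0$. The number of indices $i\ge2$ with $|C_i|\ge m$ is at most
\[
 (j+3)\left(\frac1m+\frac{2j+1}{B_j}\right)|S| .
\]
\end{lemma}

\begin{proof}
Choose vertices $x,y$ independently and uniformly, and a uniformly random shortest path $P$ from $x$ to $y$. Independently for each $v\in P$, choose $z_v$ uniformly among the vertices at distance at most $j$ from $v$, and a uniformly random shortest path $P_v$ from $v$ to $z_v$. Let $L$ be the expected number of vertices of $P$. The whole distribution is invariant under $\Aut(G)$. So each vertex lies on $P$ with probability $L/N$, and is an interior vertex of at most $(j-1)L/N$ of the paths $P_v$ in expectation.

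Say that $C_i$ is \emph{hit} if it contains some $z_v$. Set
\[
 \mu_i=\sum_{v\in P}\PP(z_v\in C_i\mid P)
 =\frac1{B_j}\sum_{z\in C_i}|\{v\in P:\mathrm{dist}(v,z)\le j\}| .
\]
Then $\E\mu_i=L|C_i|/N$. Since $P$ is a shortest path, $\mu_i\le(2j+1)|C_i|/B_j$. Given $P$, the probability that $C_i$ is hit is at least $1-e^{-\mu_i}\ge\mu_i/(1+\mu_i)$. Hence
\begin{equation}\label{eq:hit}
 \PP(C_i\text{ is hit})\ge\frac LN\left(\frac1{|C_i|}+\frac{2j+1}{B_j}\right)^{-1}.
\end{equation}

Now regard $P$ and the paths $P_v$ as an abstract tree rooted at $x$, whose nodes are labelled by vertices of $G$. A node of $P$ has at most two children, and an interior node of $P_v$ has one. If $C_i$ is hit and $x\notin C_i$, then some node in $C_i$ has its parent in $S$. The expected number of such components is therefore at most $(j+1)L|S|/N$.

It remains to count the component of $x$. If $x\in C_i$ with $i\ge2$, then $|C_i|\le N/2$. So with probability at least $1/2$ we have $y\notin C_i$, and then $P$ meets $S$. Thus
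\[
 \PP(x\in C_2\cup\cdots\cup C_c)\le2\,\PP(P\cap S\ne\emptyset)\le 2L|S|/N .
\]
Altogether, at most $(j+3)L|S|/N$ of the components $C_2,\ldots,C_c$ are hit in expectation. Comparing this with \eqref{eq:hit} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:vertex}}

Let $S$ be a cut of $G$, and set $D=d+1$. By Lemma \ref{lem:large} with $j=1$, at most $20|S|/D$ of the components $C_2,\ldots,C_c$ have more than $D/2$ vertices. By Lemma \ref{lem:basic}(i), we have $1\le3|S|/(2D)$. So at most $22|S|/D$ components have more than $D/2$ vertices.

Let $\mathcal C$ be the family of the remaining components. Each vertex of $C\in\mathcal C$ has at least $D-|C|$ neighbours in $S$. Counting these edges, and applying Lemma \ref{lem:small} to the members of $\mathcal C$ of order at most $\rho$, we obtain
\[
 |S|\ge\sum_{C\in\mathcal C}\left(|C|-\frac{|C|^2}D\right),\qquad
 |S|\ge\sum_{C\in\mathcal C}\max\{\rho-|C|,0\}.
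\]
Set $s=\min\{\rho,D/2\}$. The function $x-x^2/D$ increases on $[0,D/2]$. So adding the two inequalities gives
\[
 2|S|\ge\sum_{C\in\mathcal C}\left(\max\{\rho,|C|\}-\frac{|C|^2}D\right)
 \ge|\mathcal C|\left(\rho-\frac{s^2}D\right).
\]
Since $s^2/D\le\rho/2$ and $s\le\rho$, we have
\[
 \frac1{\rho-s^2/D}=\frac1\rho+\frac{s^2/D}{\rho(\rho-s^2/D)}\le\frac1\rho+\frac2D .
\]
Hence $|\mathcal C|\le(2/\rho+4/D)|S|$, and so $c\le(2/\rho+26/D)|S|$. The last assertion of the theorem follows from $\rho\le D$ and \eqref{eq:upper}. \qed

\section{Lemmas on graphs with $d=O(\rho)$}

Call a nonempty vertex set $X$ an \emph{$\eta$-clique} if at most $\eta|X|^2$ ordered pairs in $X\times X$ are nonadjacent. Here the pairs $(u,u)$ count as nonadjacent. By Tur\'an's theorem, a graph with an $\eta$-clique has clique number at least $1/\eta$. In a $d$-regular graph, a $\frac12$-clique has at most $2d$ vertices.

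The following lemma is proved by the random independent set method of Shearer and Alon (see \cite{Alon,DJPR}).

\begin{lemma}\label{lem:near}
For all $K\ge1$ and $0<\eta<1$ there are $\delta\in(0,1]$ and $d_0$ such that every $d$-regular graph with $d_0\le d\le K\rho$ has an $\eta$-clique of order at least $\delta d$.
\end{lemma}

\begin{proof}
Fix an integer $k>4K$, and set
\[
 \beta=\frac\eta3,\quad c_0=\frac{\beta^{k^2}}{k!},\quad y_0=\frac{k+1}{c_0},\quad
 M=ke^{y_0},\quad\delta=\frac{\beta^ky_0}M .
\]
Let $d$ be large, and suppose that no $\eta$-clique has order at least $\delta d$. Then every set $Y$ with $|Y|\ge\delta d$ has at least $\beta|Y|$ vertices that are each nonadjacent to at least $\beta|Y|$ other vertices of $Y$. Choose such a vertex, pass to its non-neighbours, and repeat. This shows that every set $Y$ with $|Y|\ge y_0d/M$ contains at least $c_0|Y|^k$ independent $k$-sets.

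Set $x=M/d\le1$. Choose an independent set $J$ with probability proportional to $x^{|J|}$. Fix a vertex $v$ and condition on $J'=J\setminus N_G[v]$. Let $Y$ be the set of neighbours of $v$ with no neighbour in $J'$, and set $y=x|Y|$. Then $J\cap N_G[v]$ is either $\{v\}$, with weight $x$, or an independent subset $F$ of $Y$, with weight $x^{|F|}$.

If $y\le y_0$, the total weight is at most $2e^{y_0}$, so $v\in J$ with conditional probability at least $k/(2d)$. If $y>y_0$, the independent $k$-subsets of $Y$ have weight at least
\[
 c_0y^k\ge(k+1)y^{k-1}\ge x+\sum_{i=0}^{k-1}y^i .
\]
In this case $|J\cap N_G(v)|\ge k$ with conditional probability at least $1/2$. Combining the two cases gives
\[
 d\,\PP(v\in J)+\E|J\cap N_G(v)|\ge k/2 .
\]
Summing over $v$, we get $2d\,\E|J|\ge kN/2$. Hence $\rho\le4d/k<d/K$, a contradiction.
\end{proof}

For the rest of this section, fix $K$ and let $G$ run through a sequence of connected graphs that are vertex-transitive and edge-transitive, with $\rho\to\infty$ and $d\le K\rho$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Note that $d\to\infty$. By Lemma \ref{lem:near} we have $\omega(G)\to\infty$, so Lemma \ref{lem:delsarte} gives
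\begin{equation}\label{eq:b}
 b=o(d).
\end{equation}

Let $\lambda$ be the number of common neighbours of two adjacent vertices. Three independent random vertices of a $\frac1{10}$-clique $X$ form a triangle with probability at least $7/10$. So $\lambda\ge7|X|/10$, and Lemma \ref{lem:near} gives $\lambda=\Theta(d)$.

For a nonempty vertex set $X$, define $p_X(w)=|N_G(w)\cap X|/|X|$. Then $\sum_wp_X(w)=d$. Moreover, $\sum_wp_X(w)p_{X'}(w)$ is the average number of common neighbours of a pair in $X\times X'$. In particular,
\begin{equation}\label{eq:profile}
 \Bigl|\sum_wp_X(w)^2-\lambda\Bigr|\le\eta d\qquad\text{for every $\eta$-clique $X$.}
\end{equation}

\begin{lemma}\label{lem:T}
There is an $o(1)$-clique $T$ with $|T|=\lambda+o(d)$.
\end{lemma}

\begin{proof}
Fix a small $\theta>0$. It suffices to find, for large $d$, an $O(\theta)$-clique of order $\lambda+O(\theta d)$, where the implied constants depend only on $K$. By Lemma \ref{lem:near}, there is a $\theta$-clique $X$ with $\delta d\le|X|\le2d$, where $\delta\in(0,1]$ is a constant. Set
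\[
 p=p_X,\qquad Y=\{w:p(w)\ge\theta\},\qquad W=X\cup Y .
\]
Then $|W|\le3d/\theta$. Since $\sum_{w\notin Y}p(w)^2\le\theta d$, it follows from \eqref{eq:profile} that
\begin{equation}\label{eq:p2}
 \sum_{w\in Y}p(w)^2\ge\lambda-2\theta d .
\end{equation}
The main step is to prove
\begin{equation}\label{eq:p1}
 \sum_{w\in Y}p(w)\le\lambda+2\theta d .
\end{equation}

We first show that the vertices of $W$ fall into boundedly many classes with nearly equal neighbourhoods in $W$. Let $\eta\le1/2$ and $\zeta$ be positive constants to be chosen. Let $F$ be an $\eta$-clique with $|F|\ge\delta'd$, where $\delta'=\delta'(K,\eta)>0$. Apply Lemma \ref{lem:FK} with $\zeta$ to the subgraph induced by $W$, and let $A$ and $\bar A$ be as in that lemma.

Choose $g\in\Aut(G)$ uniformly, and set $R=gF\cap W$. By edge-transitivity, each edge lies inside $gF$ with probability at least $|F|^2/(2Nd)$. Therefore
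\[
 \sum_{u,v\in W}(A_{uv}-\bar A_{uv})^2=\sum_{u,v\in W}A_{uv}(1-\bar A_{uv})
 \le\frac{2Nd}{|F|^2}\,\E\sum_{u,v\in R}(1-\bar A_{uv}).
\]
The last sum exceeds the number of nonadjacent ordered pairs in $R$ by at most $\min\{\zeta|W|^2,|R|^2\}\le\sqrt\zeta\,|W||R|$. By vertex-transitivity, the expected number of these pairs is at most $\eta|F|^2|W|/N$, and $\E|R|=|F||W|/N$. Hence
\[
 \sum_{u,v\in W}(A_{uv}-\bar A_{uv})^2\le2d\left(\eta|W|+\frac{\sqrt\zeta\,|W|^2}{|F|}\right)
 \le\left(\frac{6\eta}\theta+\frac{18\sqrt\zeta}{\theta^2\delta'}\right)d^2 .
\]
Set $\gamma=\theta\delta/8$. Choose first $\eta$ and then $\zeta$ so that the right-hand side is at most $\gamma^2d^2$. Call $u\in W$ \emph{good} if $\sum_{v\in W}(A_{uv}-\bar A_{uv})^2\le\gamma d$. All but at most $\gamma d$ vertices of $W$ are good. The neighbourhoods in $W$ of two good vertices from the same part differ in at most $4\gamma d\le\theta d/2$ vertices.

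Suppose that \eqref{eq:p1} fails. Its left-hand side is the average of $|N_G(u)\cap Y|$ over $u\in X$. So at least $\theta|X|$ vertices of $X$ have more than $\lambda+\theta d$ neighbours in $Y$, and at least $\theta\delta d/2$ of them are good. The number of parts is bounded, so one part contains a set $U$ of $\Omega(d)$ such vertices. Any two vertices of $U$ have more than $\lambda$ common neighbours. Thus $U$ is independent.

Let $\mathbf z$ equal $1$ on $U$, equal $-s$ on $W\setminus U$, and vanish elsewhere, where $s=\lambda|U|/(d|W|)\le1$. Then $\mathbf z^{\mathsf T}\mathbf z\le|W|$, and
\[
 \mathbf z^{\mathsf T}A(G)\mathbf z\le-2s\lambda|U|+s^2d|W|=-\frac{\lambda^2|U|^2}{d|W|},
\]
where $A(G)$ is the adjacency matrix of $G$. So $b\ge\lambda^2|U|^2/(d|W|^2)=\Omega(d)$, contrary to \eqref{eq:b}. This proves \eqref{eq:p1}.

Now set $T=\{w:p(w)\ge1/2\}\subseteq Y$. By \eqref{eq:p2} and \eqref{eq:p1},
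\[
 \sum_{w\in T}(1-p(w))+\sum_{w\in Y\setminus T}p(w)\le2\sum_{w\in Y}p(w)(1-p(w))\le8\theta d .
\]
It follows that $|T|=\lambda+O(\theta d)$, and that all but an $O(\theta)$ fraction of the pairs in $X\times T$ are adjacent. Counting the common neighbours of these pairs gives
\[
 \lambda-O(\theta d)\le\sum_wp(w)p_T(w)\le\sum_{w\in T}p_T(w)+8\theta d+\theta d .
\]
Here $\sum_{w\in T}p_T(w)$ is the average degree of the subgraph induced by $T$. Hence $T$ is an $O(\theta)$-clique, as desired.
\end{proof}

The next lemma resembles the decomposition of graphs with bounded least eigenvalue into quasi-cliques (see \cite{KKY}). We do not assume that $b$ is bounded.

\begin{lemma}\label{lem:clusters}
There is a family of vertex sets, called \emph{clusters}, all of the same size $q=\Theta(d)$, with the following properties.

\emph{(i)} Each vertex of a cluster is adjacent to all but $o(d)$ vertices of that cluster.

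\emph{(ii)} Two distinct clusters share $o(d)$ vertices, and each edge lies in exactly one cluster.

\emph{(iii)} Each vertex lies in exactly $r$ clusters, where $r=O(1)$.

\emph{(iv)} The group $\Aut(G)$ permutes the clusters transitively, and the stabilizer of a cluster is transitive on its vertices.
\end{lemma}

\begin{proof}
Take $T$ from Lemma \ref{lem:T}. After deleting $o(d)$ vertices from $T$, we may assume that each vertex of $T$ has $\lambda-o(d)$ neighbours in $T$. Then $\sum_{w\in T}p_T(w)^2=\lambda+o(d)$. By \eqref{eq:profile}, we get $\sum_{w\notin T}p_T(w)^2=o(d)$. Thus, for each fixed $\xi>0$,
\begin{equation}\label{eq:thin}
 \text{only $o(d)$ vertices outside $T$ have at least $\xi d$ neighbours in $T$.}
\end{equation}

If $g\in\Aut(G)$ and $|gT\cap T|\ge2\xi d$, then every vertex of $gT$ has at least $\xi d$ neighbours in $T$. So $|gT\setminus T|=o(d)$ by \eqref{eq:thin}. Consequently, there is $\xi=o(1)$ such that any two images $T',T''$ of $T$ satisfy either $|T'\cap T''|\le\xi d$ or $|T'\triangle T''|\le\xi d$. For large $d$, the second alternative is an equivalence relation on the images of $T$. Define a cluster to be the union of an equivalence class.

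Let $Q$ be the cluster formed by the class of $T$. Each vertex of $Q$ has $\lambda-o(d)$ neighbours in $T$, so $|Q\setminus T|=o(d)$ by \eqref{eq:thin}. All clusters are images of $Q$. This gives $q=\lambda+o(d)$, property (i), and the first assertions of (ii) and (iv).

By edge-transitivity, every edge lies in a cluster. If an edge lay in two clusters, its ends would have at least $2\lambda-o(d)$ common neighbours, which is impossible. This completes (ii). Each cluster through a vertex accounts for $q-o(d)$ of its edges, so (iii) follows from vertex-transitivity. Finally, by (ii) the stabilizer of $Q$ is transitive on the edges inside $Q$. These edges form a connected nonbipartite graph on $Q$, so Lemma \ref{lem:basic}(ii) completes (iv).
\end{proof}

Passing to a subsequence, we assume that $r$ is constant. Lemma \ref{lem:small} does not account for a component of $G-S$ that contains almost all of the graph. This loss matters when $c(G-S)$ is bounded. The following improvement of the inequality $|N_G[I]|\ge\rho|I|$ makes up for it.

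\begin{lemma}\label{lem:plusone}
Suppose that $r\ge2$. If $I$ is a nonempty independent set with $|I|=O(1)$, then
\[
 |N_G[I]|\ge(1-o(1))\,\rho\,(|I|+1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of clusters that meet $I$. We may assume that $k=|I|$ and $\tau=|\mathcal T|$ are constant. By Lemma \ref{lem:clusters}(i) and (ii), we have $|N_G[I]|\ge(\tau-o(1))q$. So it suffices to prove
\begin{equation}\label{eq:goal}
 \alpha(G)\ge(1-o(1))\frac{(k+1)N}{\tau q}.
\end{equation}
We build an independent set $J_1$ from pieces of random images of $I$, and then add a set $J_2$ in clusters that $J_1$ does not meet.

Let $\Gamma=\Aut(G)$. For a cluster $Q$, set $\Gamma_Q=\{g\in\Gamma:Q\in g\mathcal T\}$. There are $rN/q$ clusters, so $|\Gamma_Q|=\tau q|\Gamma|/(rN)$. Give the elements of $\Gamma$ independent exponential \emph{times}, each of rate $rN/(\tau q|\Gamma|)$. The \emph{rate} of a subset of $\Gamma$ is the sum of the rates of its elements; thus $\Gamma_Q$ has rate $1$. Let $g(Q)$ be the earliest element of $\Gamma_Q$, and let $s(Q)$ be its time.

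Let $w(Q,Q')$ be the rate of $\Gamma_Q\cap\Gamma_{Q'}$. Then
\begin{equation}\label{eq:w}
 \sum_{Q'}w(Q,Q')=\tau .
\end{equation}
Say that two distinct clusters \emph{touch} if they intersect. If $Q'$ touches $Q$, then the images of $Q'$ under the stabilizer of $Q$ cover $Q$, and each covers only $o(d)$ of its vertices. So the number of these images tends to infinity. They all have the same value of $w(Q,\cdot)$. Hence \eqref{eq:w} gives, uniformly,
\begin{equation}\label{eq:touch}
 w(Q,Q')=o(1)\qquad\text{whenever $Q$ and $Q'$ touch.}
\end{equation}

Put a vertex $v$ in $J_1$ if the earliest element $g$ of $\bigcup_{Q\ni v}\Gamma_Q$ satisfies $v\in gI$. In that case $g=g(Q)$ for every cluster $Q$ through $v$. Two adjacent vertices lie in a common cluster $Q$, and they cannot both belong to $g(Q)I$. So $J_1$ is independent. The set $\{g:v\in gI\}$ has rate $kr/(\tau q)$, and it is contained in $\bigcup_{Q\ni v}\Gamma_Q$, which has rate at most $r$. Therefore
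\begin{equation}\label{eq:J1}
 \E|J_1|\ge\frac{kN}{\tau q}.
\end{equation}

Let $\mathcal R(Q)$ be the set of clusters in $g(Q)\mathcal T$ that touch $Q$. Call $Q$ \emph{free} if $s(Q')<s(Q)$ for every $Q'\in\mathcal R(Q)$. A free cluster $Q$ contains no vertex of $J_1$. Indeed, since $r\ge2$, such a vertex would lie in a second cluster $Q'$, and then $Q'\in\mathcal R(Q)$ and $s(Q')=s(Q)$. By symmetry, all clusters are free with the same probability $f$.

\medskip
\noindent\textbf{Claim 1.} $f\ge1/\tau-o(1)$.
\medskip

Condition on $g(Q)$ and on $s(Q)=s$. This does not affect the times outside $\Gamma_Q$. For each of the at most $\tau-1$ clusters $Q'\in\mathcal R(Q)$, the set $\Gamma_{Q'}\setminus\Gamma_Q$ has rate $1-o(1)$ by \eqref{eq:touch}. The event that it contains an element earlier than $s$ is decreasing in the times. By Harris' inequality,
\[
 f\ge\int_0^\infty e^{-s}\bigl(1-e^{-(1-o(1))s}\bigr)^{\tau-1}\,ds=\frac1\tau-o(1).
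\]

\medskip
\noindent\textbf{Claim 2.} Let $h$ be fixed, and let $Q_1,\ldots,Q_h$ be clusters with $w(Q_i,Q_j)=o(1)$ for $i\ne j$. Then they are all free with probability $f^h+o(1)$.
\medskip

With probability $1-o(1)$, each $g(Q_i)$ lies in no $\Gamma_{Q_j}$ with $j\ne i$. So the joint law of the pairs $(g(Q_i),s(Q_i))$ is within $o(1)$, in total variation, of the product of their individual laws. Under the product law, $g(Q_i)$ is uniform in $\Gamma_{Q_i}$. Hence any given cluster belongs to $\mathcal R(Q_i)$ with probability $o(1)$, by \eqref{eq:touch}. Together with \eqref{eq:w}, this shows that $\E\sum_{Q\in\mathcal R(Q_i)}w(Q,Q')=o(1)$, uniformly in $Q'$.

Let $E_i$ be the union of the sets $\Gamma_Q$ with $Q\in\mathcal R(Q_i)\cup\{Q_i\}$. Let $H$ be the set of elements lying in at least two of $E_1,\ldots,E_h$. The preceding paragraph shows that, with probability $1-o(1)$, the set $H$ has rate $o(1)$ and contains none of $g(Q_1),\ldots,g(Q_h)$. Condition on values of the pairs $(g(Q_i),s(Q_i))$ for which this holds. The conditioning only delays the other elements of $\bigcup_i\Gamma_{Q_i}$, and it does not affect the remaining times.

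The cluster $Q_i$ is free exactly when each $\Gamma_Q$ with $Q\in\mathcal R(Q_i)$ has an element earlier than $s(Q_i)$. Since $s(Q_i)$ is bounded in probability, ignoring the elements of $H$ changes this event with probability $o(1)$. The modified events depend on the times in the disjoint sets $E_i\setminus(H\cup\Gamma_{Q_i})$, so they are conditionally independent. For the same reason, the conditional probability of the $i$th modified event differs by $o(1)$ on average from $\PP(Q_i\text{ is free}\mid g(Q_i),s(Q_i))$. Taking expectations under the product law proves Claim 2.

\medskip

For a cluster $Q$, let $Z_Q$ be the number of vertices $v\in Q$ whose other $r-1$ clusters are all free. The clusters through a vertex pairwise touch, so $\E Z_Q=(f^{r-1}+o(1))q$ by Claim 2. For any cluster $Q''$, Lemma \ref{lem:clusters}(ii) and \eqref{eq:w} give
\[
 \sum_{Q'\ne Q}|Q\cap Q'|\,w(Q'',Q')=o(d).
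\]
So, for all but $o(q^2)$ pairs $u,v\in Q$, the $r-1$ other clusters through $u$ and the $r-1$ other clusters through $v$ together satisfy the hypothesis of Claim 2. Thus $\E Z_Q^2=(f^{2r-2}+o(1))q^2$.

Call $Q$ \emph{exceptional} if $Z_Q>(1+\xi)f^{r-1}q$. By Chebyshev's inequality, we can choose $\xi=o(1)$ so that this has probability $o(1)$. Call a vertex \emph{usable} if its $r$ clusters are all free and not exceptional. By Claim 2, each vertex is usable with probability $f^r-o(1)$.

Form an $r$-uniform hypergraph on the clusters with one edge for each usable vertex, namely the set of clusters through that vertex. Give every edge the weight $1/((1+\xi)f^{r-1}q)$. The total weight through a cluster is at most $1$. The total weight through a pair of clusters is $o(1)$, by Lemma \ref{lem:clusters}(ii). So Lemma \ref{lem:kahn} and Claim 1 give a set $J_2$ of usable vertices, no two in a common cluster, with
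\[
 \E|J_2|\ge(1-o(1))\frac{f^rN}{f^{r-1}q}\ge(1-o(1))\frac N{\tau q}.
\]
Free clusters avoid $J_1$. Hence $J_1$ and $J_2$ are disjoint, and their union is independent. Together with \eqref{eq:J1}, this proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of Theorems \ref{thm:edge} and \ref{thm:clique}}

The upper bound in Theorem \ref{thm:edge} is \eqref{eq:upper}. A graph with $\rho>2$ is not bipartite. So, by Lemma \ref{lem:basic}(ii), we may assume in both theorems that $G$ is vertex-transitive.

Consider a sequence of graphs $G$ with $\rho\to\infty$ which are either all edge-transitive or of bounded clique number. In each graph take a cut $S$, with components $C_1,\ldots,C_c$ of $G-S$, where $C_1$ is a largest one. It suffices to show that every such sequence has a subsequence along which
\begin{equation}\label{eq:final}
 c\le(1+o(1))\frac{|S|}\rho .
\end{equation}
We may assume that each of $d/\rho$ and $\omega(G)$ is bounded or tends to infinity. There are two cases.

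\medskip
\noindent\textbf{Case 1.} $d/\rho\to\infty$.
\medskip

Fix a positive integer $M$, and let $\mathcal C$ be the family of components of order less than $M\rho$. By Lemma \ref{lem:large} with $j=1$ and Lemma \ref{lem:basic}(i),
\[
 c-|\mathcal C|\le4\left(\frac1{M\rho}+\frac3{d+1}\right)|S|+\frac{3|S|}{2(d+1)}
 =\left(\frac4M+o(1)\right)\frac{|S|}\rho .
\]
Since $M$ is arbitrary, it is enough to prove that $|\mathcal C|\le(1+o(1))|S|/\rho$.

\medskip
\noindent\textbf{Subcase 1.1.} $\omega(G)$ is bounded.
\medskip

By Ramsey's theorem, there is a constant $m_0$ such that $\alpha(C)\ge M+1$ whenever $|C|\ge m_0$. So every $C\in\mathcal C$ satisfies $\rho\,\alpha(C)-|C|\ge\rho-m_0$. Lemma \ref{lem:small} gives $|S|\ge(\rho-m_0)|\mathcal C|$, as desired.

\medskip
\noindent\textbf{Subcase 1.2.} $\omega(G)\to\infty$.
\medskip

Now $G$ is edge-transitive, so $b=o(d)$ by Lemma \ref{lem:delsarte}. Every $C\in\mathcal C$ has $a(C)<M\rho=o(d)$. Hence Lemma \ref{lem:GZ} gives $\sum_{C\in\mathcal C}|C|=o(|S|)$. By Lemma \ref{lem:small}, we obtain $\rho|\mathcal C|\le(1+o(1))|S|$, as desired.

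\medskip
\noindent\textbf{Case 2.} $d\le K\rho$ for a constant $K$.
\medskip

By Lemma \ref{lem:near}, we have $\omega(G)\to\infty$. So $G$ is edge-transitive, and the results of Section 5 apply. Take the clusters from Lemma \ref{lem:clusters}, with $r$ constant.

\medskip
\noindent\textbf{Subcase 2.1.} $r=1$.
\medskip

Since $G$ is connected, $V(G)$ is the only cluster. So each vertex has $o(N)$ non-neighbours. Take two vertices in different components of $G-S$. Every vertex outside $S$ is nonadjacent to at least one of them, so $|S|=(1-o(1))N$. As $c\le\alpha(G)$, we obtain \eqref{eq:final}.

\medskip
\noindent\textbf{Subcase 2.2.} $r\ge2$.
\medskip

First note that $B_2/d\to\infty$. Indeed, let $v$ lie in a cluster $Q$. Each of its $q-o(d)$ neighbours in $Q$ lies in another cluster, and each other cluster contains only $o(d)$ of them. So for any fixed $k$, there are eventually $k$ distinct clusters containing neighbours of $v$. These clusters contribute $kq-o(d)$ vertices to $B_2$.

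Fix $M$, and let $\mathcal C$ be the family of components $C_i$ with $i\ge2$ and $|C_i|<Md$. By Lemma \ref{lem:large} with $j=2$,
\begin{equation}\label{eq:few}
 c-1-|\mathcal C|\le\left(\frac5M+o(1)\right)\frac{|S|}d .
\end{equation}
We next show that
\begin{equation}\label{eq:volume}
 \sum_{C\in\mathcal C}|C|=o(|S|).
\end{equation}

Fix $0<\theta<1/4$, and let $C\in\mathcal C$. Call a cluster \emph{heavy} if it contains at least $\theta q$ vertices of $C$. There are at most $rMd/(\theta q)=O(1)$ heavy clusters, so only $o(d)$ vertices lie in two of them. Moreover, a heavy cluster exists only if $|C|\ge\theta q$. Since $r\ge2$, at least half of the vertices of $C$ lie in a cluster $Q$ that is not heavy.

Consider such a cluster $Q$ and a vertex $u\in Q\cap C$. All neighbours of $u$ lie in $C\cup S$. So Lemma \ref{lem:clusters}(i) gives $|Q\setminus S|\le\theta q+o(d)\le2\theta q$. A cluster with $|Q\setminus S|\le2\theta q$ contains at least $q/2$ vertices of $S$, so there are at most $2r|S|/q$ such clusters in total. Therefore
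\[
 \frac12\sum_{C\in\mathcal C}|C|\le2\theta q\cdot\frac{2r|S|}q=4\theta r|S| .
\]
As $\theta$ is arbitrary, \eqref{eq:volume} follows.

By \eqref{eq:volume} and Lemma \ref{lem:small}, we have $|\mathcal C|\le(1+o(1))|S|/\rho$. Using \eqref{eq:few} and $\rho\le d+1$, we get
\[
 c\le1+\left(1+\frac5M+o(1)\right)\frac{|S|}\rho .
\]
If $|S|/d\to\infty$, this gives \eqref{eq:final}, since $M$ is arbitrary.

It remains to consider $|S|=O(d)$. Then $c=O(1)$, because $d\le K\rho$. Choose $M$ so large that the right-hand side of \eqref{eq:few} is eventually less than $1$. Then $\mathcal C=\{C_2,\ldots,C_c\}$, and by \eqref{eq:volume} these components have $o(|S|)$ vertices in total. Let $I$ consist of one vertex from each of them. Then $I$ is independent, $|I|=c-1$, and $|N_G[I]|\le(1+o(1))|S|$. Lemma \ref{lem:plusone} now gives
\[
 (1+o(1))|S|\ge(1-o(1))\rho c ,
\]
which is \eqref{eq:final}. This proves both theorems. \qed

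\end{document}
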